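\documentclass[leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Lp}{\mathrm{L}}
\newcommand{\VN}{\mathrm{VN}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sU}{\mathsf{U}}
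\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{\bfseries Radial Fourier multipliers on $\PGL_2$ of a local field\\ and a ball multiplier theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be a nonarchimedean local field of odd residual characteristic. For every $1<p<\infty$, we characterize the radial Fourier multipliers which are completely bounded on the noncommutative $\Lp^p$-space of the nonamenable group $\PGL_2(F)$. Their norm is comparable to the norm of the corresponding Schur multiplier on the Bruhat--Tits tree plus the norm of one explicit multiplier for Chebyshev series. This last operator is therefore the only obstruction to radial Fourier--Schur transference. For $\frac32<p<3$, it suffices to test the multiplier on matrix-valued radial functions. In particular, and in contrast with Fefferman's theorem, the ball multipliers are uniformly completely bounded if and only if $\frac32<p<3$, both on $\PGL_2(F)$ and on the automorphism group of its tree. We also show that the radial Fourier--Schur ratio of the ball of radius $N$ in $\PGL_2(F)$ has exact order $N^{|1-\frac2p|}$. The proof uses the Kirillov model to turn the main part of a radial multiplier into a martingale transform on the tempered dual.
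\end{abstract}

\tableofcontents

\section{Introduction}

Let $F$ be a nonarchimedean local field with ring of integers $\cO$, whose residue field has odd cardinality $q$. The group $G=\PGL_2(F)$ acts on its Bruhat--Tits tree $X$, which is homogeneous of degree $q+1$. Let $o$ be the vertex fixed by $K=\PGL_2(\cO)$ and put $|g|=\dist_X(o,go)$. A bounded function $m\colon\N_0\to\Cbb$ gives rise to two operators. The first is the radial Fourier multiplier
\[
M_m^G\bigg(\int_G f(g)\lambda_g\dd g\bigg)=\int_G m(|g|)f(g)\lambda_g\dd g,
\]
considered on $\Lp^p(\VN(G))$. The second is the Schur multiplier $M_{m\circ\dist_X}$, considered on the Schatten class $S^p_X$.

On amenable groups, Fourier and Herz--Schur multipliers have the same completely bounded norms \cite{NeR11,CaS15}. The same is true on every group when $p=\infty$ \cite{BoF84}, and the radial multipliers of $G$ are then described by the theorem of Haagerup, Steenstrup and Szwarc \cite{HSS10}. For $1<p<\infty$, the Schur side was settled by Gonz\'alez-P\'erez, Parcet, P\'erez Garc\'ia and Wang. With $\widetilde m(n)=m(|n|)$, they prove in \cite[Theorem A]{GPPW26} that
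\begin{equation}\label{eq:GPPW}
\norm{M_{m\circ\dist_X}}_{\cb,S^p_X\to S^p_X}\approx_p\norm{M_{\widetilde m}}_{\cb,\Lp^p(\T)\to\Lp^p(\T)}.
\end{equation}
They deduce that radial transference fails for $p\neq2$ on free groups and on $\PGL_2(\mathbb{Q}_q)$ \cite[Theorems B2 and C]{GPPW26}. Arhancet \cite{Arh26} obtained quantitative forms of this failure on free groups, by testing the multipliers on radial functions.

These results leave the Fourier side undetermined. Radial functions form a small commutative subalgebra, and one has to decide whether the rest of the algebra contains further obstructions. In Euclidean spaces of dimension at least two it does. The ball multiplier is bounded on radial functions for $p$ near $2$ \cite{Her54}, yet it is unbounded on $\Lp^p$ for every $p\neq2$ \cite{Fef71}. On free groups, the ball multipliers are uniformly bounded on radial functions for $\frac32<p<3$ \cite{Kuh84,BoF06}. Their behaviour on the whole $\Lp^p$-space is a question going back to \cite{JNRX04}, for which a Fefferman-type answer is predicted in \cite{GPPW26}. The closest positive result known to us is the theorem of \cite{GLPPWZ26}, in which the $\Lp^p$-norm is replaced by a mixed radial-angular $\Lp^p(\Lp^2)$-norm.

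We solve the problem for the group $G$. Let $U_n(\theta)=\frac{\sin(n+1)\theta}{\sin\theta}$. These functions form an orthonormal basis for the measure $\mathrm{d}\sigma=\frac2\pi\sin^2\theta\dd\theta$ on $[0,\pi]$. Define an operator on $\Lp^p(\sigma,S^p_{\N_0})$ by
\begin{equation}\label{eq:U}
\cU_m(U_n\otimes e_{ij})=m(n+i+j)\,U_n\otimes e_{ij},\qquad n,i,j\geq0.
\end{equation}

\begin{thm}\label{thm:main}
Let $1<p<\infty$. For every bounded function $m\colon\N_0\to\Cbb$,
\[
\norm{M_m^G}_{\cb,\Lp^p(\VN(G))\to\Lp^p(\VN(G))}
\approx
\norm{M_{m\circ\dist_X}}_{\cb,S^p_X\to S^p_X}
+\norm{\cU_m}_{\cb,\Lp^p(\sigma,S^p_{\N_0})\to\Lp^p(\sigma,S^p_{\N_0})},
\]
with constants depending only on $p$ and $F$.
\end{thm}

In view of \eqref{eq:GPPW}, both terms on the right are multiplier norms in one variable. For $\frac32<p<3$ they combine into a single one. Put $\varrho_p(\e^{\ii\theta})=|\sin\theta|^{2-p}$. If $H$ is a closed subgroup of $\Aut(X)$ containing $G$, we define $M_m^H$ as above. We write $\Lp^p_{\mathrm{rad}}$ for the closure of the finitely supported radial functions in $\Lp^p(\VN(H))$. This is a commutative $\Lp^p$-space, and it does not depend on $H$.

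\begin{thm}\label{thm:window}
Let $\frac32<p<3$ and let $H$ be a closed subgroup of $\Aut(X)$ containing $G$. Then
\[
\norm{M_m^H}_{\cb,\Lp^p(\VN(H))\to\Lp^p(\VN(H))}
\approx\norm{M_m^H}_{\cb,\Lp^p_{\mathrm{rad}}\to\Lp^p_{\mathrm{rad}}}
\approx\norm{M_{\widetilde m}}_{\cb,\Lp^p(\T,\varrho_p)\to\Lp^p(\T,\varrho_p)}.
\]
\end{thm}

Let $S_N$ be the ball multiplier, associated with $m=1_{\{0,\ldots,N\}}$.

\begin{cor}\label{cor:ball}
Let $1<p<\infty$ and let $H$ be as in Theorem~\ref{thm:window}. The following are equivalent:
\begin{enumerate}
\item $S_Nx\to x$ for every $x\in\Lp^p(\VN(H))$,
\item the maps $S_N$ are uniformly completely bounded on $\Lp^p(\VN(H))$,
\item $\frac32<p<3$.
\end{enumerate}
\end{cor}

Thus Fefferman's phenomenon does not occur on these groups, although they act on the Cayley tree of the free group of rank $\frac{q+1}{2}$.

For free groups, \cite[Proposition 6.9]{Arh26} places the radial Fourier--Schur ratio of the ball of radius $N$ between the orders $N^{\alpha_p}$ and $N^{\frac32\alpha_p}$, where $\alpha_p=|1-\frac2p|$. On $G$ the first of these is the true order.

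\begin{cor}\label{cor:ratio}
For $1<p<\infty$ and $N\geq1$,
\[
\sup_{\substack{m\neq0\\ \operatorname{supp}m\subset\{0,\ldots,N\}}}
\frac{\norm{M_m^G}_{\cb,\Lp^p(\VN(G))\to\Lp^p(\VN(G))}}{\norm{M_{m\circ\dist_X}}_{\cb,S^p_X\to S^p_X}}\approx N^{\alpha_p}.
\]
\end{cor}

We do not obtain these statements for free groups. The comparison used in Lemma~\ref{lem:induction} transfers bounds from a subgroup to the ambient group, and not in the other direction. Residual characteristic two and archimedean fields are not treated either.

Here is the idea of the proof. In the Kirillov model, all tempered representations of $G$ act on the same Hilbert space, and the Borel subgroup acts in the same way in each of them. On a suitable corner of $\VN(G)$, the length $|g|$ is then governed by one selfadjoint operator $\bN$ acting on scalar functions on the tempered dual. This operator is diagonal in a basis made of Laurent coefficients of $\gamma$-factors. On functions which are constant along each family of principal series, its spectral projections are martingale differences. On the orthogonal complement it acts family by family. All families but two give an ordinary multiplier on the circle, and the two remaining ones give $\cU_m$.

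The orthogonality of this basis is a form of the Whittaker--Plancherel theorem, see \cite{SaV17,BJN24}. The use of martingale transforms for radial multipliers comes from \cite{GPPW26}, where the filtration lives in $\mathrm{B}(\ell^2_X)$. A one-sided decomposition into shifted polynomial multipliers appears in \cite{GLPPWZ26}, and \eqref{eq:U} is a two-sided relative of it.

\paragraph{Structure of the paper}
Section~\ref{sec:prelim} contains three lemmas on vector-valued multipliers. Section~\ref{sec:kirillov} recalls the representation theory of $G$ and diagonalizes $\bN$. The martingale is constructed in Section~\ref{sec:martingale}. Section~\ref{sec:proof} proves Theorem~\ref{thm:main}, and Section~\ref{sec:ball} deduces the other results.

\section{Preliminaries}\label{sec:prelim}

We write $\N=\{1,2,\ldots\}$ and $\N_0=\N\cup\{0\}$. Haar measure on $G$ gives mass one to $K$, and $\cM=\VN(G)$ carries the trace $\tau(\lambda(f))=f(e)$. The completely bounded norm of a map $T$ on $\Lp^p(\mathcal N)$ is the norm of $\Id\otimes T$ on $\Lp^p(\mathrm{B}(\ell^2)\overline\otimes\mathcal N)$. It may be infinite. Implicit constants depend only on $p$ and $F$ unless otherwise indicated. Throughout the paper,
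\[
\sS=\norm{M_{\widetilde m}}_{\cb,\Lp^p(\T)\to\Lp^p(\T)},\qquad
\sU=\norm{\cU_m}_{\cb,\Lp^p(\sigma,S^p_{\N_0})\to\Lp^p(\sigma,S^p_{\N_0})}.
\]
The quantities $\sS$, $\sU$ and $\norm{M_m^G}_\cb$ are unchanged when $p$ is replaced by its conjugate exponent $p'$. Indeed, the adjoint of each of these maps is the map with symbol $\overline m$, which is conjugate to the original one by $x\mapsto x^*$.

The space $S^p$ is UMD for $1<p<\infty$ \cite{Bou86}. Hence the Riesz projection $P_+$ is completely bounded on $\Lp^p(\T)$, and also on $\Lp^p(\T,\varrho)$ for every Muckenhoupt weight $\varrho\in A_p$ \cite{RRT86}.

\begin{lemma}\label{lem:shift}
Let $b\colon\Z\to\Cbb$, let $I$ be a countable set and let $\alpha,\alpha'\colon I\to\Z$. For any integrable weight $\varrho$, the map
\[
z^n\otimes e_{ij}\mapsto b(n+\alpha(i)+\alpha'(j))\,z^n\otimes e_{ij}
\]
on $\Lp^p(\T,\varrho;S^p_I)$ has completely bounded norm at most that of $M_b$ on $\Lp^p(\T,\varrho)$. In particular, the Schur multiplier with symbol $b(\alpha(i)+\alpha'(j))$ has completely bounded norm at most that of $M_b$ on $\Lp^p(\T)$.
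\end{lemma}

\begin{proof}
The complete isometry $f(z)\mapsto\diag(z^{\alpha(i)})f(z)\diag(z^{\alpha'(j)})$ conjugates this map to $M_b\otimes\Id$. For the last assertion, restrict to constant functions.
\end{proof}

\begin{lemma}\label{lem:martingale}
Let $2\leq p<\infty$. Let $\mathcal E_0=\Id,\mathcal E_1,\mathcal E_2,\ldots$ be conditional expectations with decreasing ranges on a $\sigma$-finite measure space $Z$, and put $D_k=\mathcal E_{k-1}-\mathcal E_k$. Let $\Sigma_k\colon I\times I\to\Cbb$ for $k\geq1$. Suppose that the two rectangular symbols
\[
((k,i),j)\mapsto\Sigma_k(i,j)\quad\text{and}\quad(i,(k,j))\mapsto\Sigma_k(i,j)
\]
define Schur multipliers on $S^p$ with completely bounded norm at most $C$. Then $\sum_kD_k\otimes M_{\Sigma_k}$ has completely bounded norm $\lesssim_pC$ on $\Lp^p(Z,S^p_I)$.
\end{lemma}

\begin{proof}
Let $(y_k)$ be a finite sequence in $\Lp^p(Z,S^p)$ with $y_k=D_ky_k$. By the UMD property and the noncommutative Khintchine inequality \cite{LuP86}, the norm of $\sum y_k$ is comparable to the maximum of the norms of the column $\sum e_{k1}\otimes y_k$ and of the row $\sum e_{1k}\otimes y_k$. By hypothesis, replacing each $y_k$ by $M_{\Sigma_k}y_k$ multiplies these two norms by at most $C$. The argument is the same at every matrix level.
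\end{proof}

For a real function $P$ on $[0,\pi]$, let $[P]$ be the operator $f\mapsto P\int Pf\dd\sigma$. Let $H_n$ be the Schur multiplier with symbol $m(n+i+j)$ on $S^p_{\N_0}$. Then $\cU_m=\sum_{n\geq0}[U_n]\otimes H_n$, and $\norm{H_n}_\cb\leq\sS$ by Lemma~\ref{lem:shift}. We use the convention $U_{-1}=0$.

\begin{lemma}\label{lem:chebyshev}
Let $b>0$ with $b\neq1$. Put $P_n=U_n-bU_{n-2}$ and $\cU_m^b=\sum_{n\geq1}[P_n]\otimes H_n$. Then
\[
\norm{\cU_m^b}_{\cb,\Lp^p(\sigma,S^p_{\N_0})\to\Lp^p(\sigma,S^p_{\N_0})}+\sS\approx_{p,b}\sU+\sS.
\]
\end{lemma}

\begin{proof}
All the series below converge strongly on $\Lp^2$. Deleting a fixed number of terms from one of them changes its norm by $O(\sS)$. Replacing every $H_n$ by $H_{n+l}$, with $l\geq0$, does not increase its norm, since this is a compression to the rows $i\geq l$.

Put $x=2\cos\theta$. The relation $xU_{n-1}=U_n+U_{n-2}$ gives
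\begin{equation}\label{eq:three}
[P_n]=(1+b)[U_n]-b[xU_{n-1}]+b(1+b)[U_{n-2}],\qquad n\geq1.
\end{equation}
Since multiplication by $x$ is bounded, we obtain $\norm{\cU_m^b}_\cb\lesssim\sU+\sS$.

For the converse, fix $\theta,\theta'$, put $x'=2\cos\theta'$, and let $\zeta$ denote the shift $(V_n)\mapsto(V_{n+1})$ of sequences. The sequence $V_n=U_n(\theta)U_n(\theta')$ is annihilated by
\[
\mathcal Q(\zeta)=\prod_{\pm,\pm}\big(\zeta-\e^{\ii(\pm\theta\pm\theta')}\big),
\]
whose coefficients are polynomials in $x,x'$. By \eqref{eq:three},
\[
P_{n+2}(\theta)P_{n+2}(\theta')=(\mathcal P(\zeta)V)_n,\qquad\mathcal P(\zeta)=(1+b)\zeta^2-bxx'\zeta+b(1+b).
\]
The discriminant of $\mathcal P$ is at most $-4b(1-b)^2$, so both its roots have modulus $\sqrt b\neq1$. Hence the resultant of $\mathcal P$ and $\mathcal Q$ does not vanish for $(x,x')\in[-2,2]^2$. There are therefore rational functions $c_0,\ldots,c_3$ of $(x,x')$, without poles on this square, such that $\sum_lc_l\zeta^{3-l}\mathcal P(\zeta)\equiv\zeta^5$ modulo $\mathcal Q$. This gives
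\[
U_n(\theta)U_n(\theta')=\sum_{l=0}^3c_l(x,x')P_{n-l}(\theta)P_{n-l}(\theta'),\qquad n\geq5.
\]
Thus $\sum_{n\geq5}[U_n]\otimes H_n$ is the sum over $l$ of the operators $\sum_{n\geq5-l}[P_n]\otimes H_{n+l}$ with kernels multiplied by $c_l$. Each $c_l$ has an absolutely convergent double cosine series in $(\theta,\theta')$, so multiplying a kernel by $c_l$ increases its norm by a bounded factor. Hence $\sU\lesssim\norm{\cU_m^b}_\cb+\sS$.
\end{proof}

\section{The Kirillov model and the tempered dual}\label{sec:kirillov}

Let $v$ be the valuation of $F$, let $\varpi$ be a uniformizer and let $\pp=\varpi\cO$. Fix an additive character $\psi$ which is trivial on $\cO$ but not on $\pp^{-1}$. The measures $\mathrm{d}x$ and $\mathrm{d}^\times y$ give mass one to $\cO$ and $\cO^\times$. Put
\[
n(x)=\begin{bmatrix}1&x\\0&1\end{bmatrix},\qquad
a(t)=\begin{bmatrix}t&0\\0&1\end{bmatrix},\qquad
w=\begin{bmatrix}0&1\\-1&0\end{bmatrix}.
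\]
Almost every $g\in G$ can be written uniquely as
\begin{equation}\label{eq:bruhat}
g=n(x')a(t)wn(x)=\begin{bmatrix}-x'&t-xx'\\-1&-x\end{bmatrix},
\end{equation}
and then $\mathrm{d}g=c_0|t|_F^{-1}\dd x'\dd^\times t\dd x$ for a constant $c_0$. Since $|g|=v(\det g)-2\min_{i,j}v(g_{ij})$, we have
\begin{equation}\label{eq:length}
|g|\geq v(t),\quad\text{with equality if and only if }x,x',t\in\cO.
\end{equation}

The letters $\chi,\omega,\rho$ denote characters of $\cO^\times$, extended to $F^\times$ by the value $1$ at $\varpi$. Let $r(\chi)$ be the least $k\geq1$ such that $\chi$ is trivial on $1+\pp^k$. Then $r(\chi\chi')\leq\max\{r(\chi),r(\chi')\}$. Since $q$ is odd, we have $r(\chi^2)=r(\chi)$, and there is exactly one nontrivial quadratic character $\eta$. The functions $\phi_{l,\chi}=\chi\,1_{\{v=l\}}$ form an orthonormal basis of $\mathcal K=\Lp^2(F^\times,\mathrm{d}^\times y)$.

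Let $Z$ be the tempered dual of $G$ and let $\mu$ be its Plancherel measure. We use the following classical facts. See \cite[Sections 2 and 3]{JaL70} and \cite{God70} for Kirillov models and local factors, and \cite{Sil70,Wal03} for the Plancherel theorem.

\begin{enumerate}
\item[(a)] Every $\pi\in Z$ is realized unitarily on $\mathcal K$, in such a way that $(\pi(n(x)a(t))\phi)(y)=\psi(xy)\phi(ty)$. Put $u=q^{\frac12-s}$ and expand the $\gamma$-factor at $u=\infty$ as
\[
\gamma(s,\pi\otimes\chi^{-1},\psi)=\sum_{l\in\Z}C_{l,\chi}(\pi)u^{-l}.
\]
The local functional equation says that $\pi(w)\phi_{n,\chi}=\sum_lC_{l,\chi}(\pi)\phi_{l-n,\chi^{-1}}$.

\item[(b)] The map $f\mapsto(\pi(f))_{\pi\in Z}$ is unitary from $\Lp^2(G)$ onto $\Lp^2(Z,S^2(\mathcal K))$. It identifies $\Lp^p(\cM)$ with $\Lp^p(Z,S^p(\mathcal K))$.

\item[(c)] The space $Z$ is the disjoint union of the supercuspidal representations and of sets $Z_\omega=Z_{\omega^{-1}}$ of finite measure. If $\omega^2\neq1$, then $Z_\omega$ consists of the principal series induced from $(\omega z^v,\omega^{-1}z^{-v})$ with $z\in\T$, and $\mu$ is a multiple of Haar measure on $Z_\omega\simeq\T$. If $\omega^2=1$, then $Z_\omega$ consists of an arc and two atoms. The arc is made of these principal series with $z=\e^{\ii\theta}$ and $0\leq\theta\leq\pi$, and it carries the measure $\Delta\dd\sigma$, where $\Delta$ is a positive multiple of $|1-q^{-1}\e^{2\ii\theta}|^{-2}$. The atoms are twists of the Steinberg representation, with parameters $z=\pm q^{\frac12}$.

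\item[(d)] If $\pi\in Z_\omega$ has parameter $z$, then
\[
\gamma(s,\pi\otimes\chi^{-1},\psi)=\gamma(s,\omega\chi^{-1}z^v,\psi)\,\gamma(s,\omega^{-1}\chi^{-1}z^{-v},\psi).
\]
For $\rho\neq1$, the factor $\gamma(s,\rho z^v,\psi)$ equals $(zu)^{r(\rho)}$ times a constant depending only on $\rho$. Moreover,
\[
\gamma(s,z^v,\psi)=\frac{1-q^{-\frac12}zu}{1-q^{-\frac12}(zu)^{-1}}.
\]

\item[(e)] If $\pi$ is supercuspidal, then $\gamma(s,\pi\otimes\chi^{-1},\psi)$ is a constant times $u^c$, where $c$ is the conductor exponent of $\pi\otimes\chi^{-1}$. This exponent is at least $2$, and at least twice the conductor exponent of the central character $\chi^{-2}$ \cite[Proposition 3.4]{Tun78}. Hence $c\geq2r(\chi)$.

\item[(f)] The representations in $Z$ with a nonzero $K$-fixed vector are those on the arc of $Z_1$. This vector is $\sum_{n\geq0}q^{-\frac n2}U_n(\theta)\phi_{n,1}$, up to a scalar. The indicator function of $\{|g|=n\}$ acts on it by $q^{\frac n2}Q_n(\theta)$, where $Q_0=1$ and $Q_n=U_n-q^{-1}U_{n-2}$ for $n\geq1$.
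\end{enumerate}

For $f\in\Lp^2(G)$, define by a partial Fourier transform
\begin{equation}\label{eq:h}
h_f(\xi;y',y)=c_0|t|_F^{-1}\iint f(n(x')a(t)wn(x))\psi(x'y'+xy)\dd x'\dd x,\qquad t=\frac{\xi}{y'y}.
\end{equation}
We write $\phi'\phi^*$ for the operator with kernel $\phi'(y')\overline{\phi(y)}$.

\begin{prop}\label{prop:basis}
The functions $C_{l,\chi}$ form an orthogonal basis of $\Lp^2(Z)$, and $\norm{C_{l,\chi}}_2^2$ is a constant times $q^{-l}$. For $\phi,\phi'\in\mathcal K$, we have
\begin{equation}\label{eq:dictionary}
\pi(f)=\Big(\sum_{l,\chi}\alpha_{l,\chi}C_{l,\chi}(\pi)\Big)\phi'\phi^*
\quad\Longleftrightarrow\quad
h_f(\xi;y',y)=\Big(\sum_{l,\chi}\alpha_{l,\chi}\phi_{l,\chi}(\xi)\Big)\phi'(y')\overline{\phi(y)}.
\end{equation}
\end{prop}

\begin{proof}
By the Plancherel theorem on $F^2$, the map $f\mapsto h_f$ is a constant multiple of a unitary from $\Lp^2(G)$ onto $\Lp^2(F^\times,|\xi|_F\dd^\times\xi)\otimes S^2(\mathcal K)$.

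For $\varphi\in\mathrm{C}_c^\infty(F^\times)$, put $J_\pi(\varphi)=(\pi(w)\varphi)(1)$. By (a), we have $J_\pi(\phi_{l,\chi})=C_{l,\chi}(\pi)$. Since $a(y)w=wa(y^{-1})$ in $G$, we also have $(\pi(w)\varphi)(y)=J_\pi(\varphi(\cdot/y))$. Thus, for $g$ as in \eqref{eq:bruhat},
\[
(\pi(g)\varphi)(y')=\psi(x'y')\,J_\pi\Big(\xi\mapsto\psi\big(\tfrac{x\xi}{ty'}\big)\varphi\big(\tfrac{\xi}{ty'}\big)\Big).
\]
Suppose that $h_f$ is locally constant with compact support in $(F^\times)^3$. Then $f\in\mathrm{C}_c^\infty(G)$. Integrating against $f$ and substituting $y=\frac{\xi}{ty'}$ for $t$, we obtain
\[
(\pi(f)\varphi)(y')=J_\pi\Big(\xi\mapsto\int h_f(\xi;y',y)\varphi(y)\dd^\times y\Big).
\]
So the transform in (b) is the composition of $f\mapsto h_f$ with $\mathcal B\otimes\Id$, where $\mathcal B\phi_{l,\chi}=C_{l,\chi}$. It follows that $\mathcal B$ is a constant multiple of a unitary from $\Lp^2(F^\times,|\xi|_F\dd^\times\xi)$ onto $\Lp^2(Z)$. This proves all the assertions.
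\end{proof}

Define a selfadjoint operator on $\Lp^2(Z)$ by
\[
\bN C_{l,\chi}=l\,C_{l,\chi}.
\]
Let $\Pi$ be the conditional expectation which averages over each $Z_\omega$ and is the identity on the supercuspidal part. We extend $U_n$ to the atoms by the formula $U_n=\frac{z^{n+1}-z^{-n-1}}{z-z^{-1}}$, and we put $R_n=U_n-qU_{n-2}$ for $n\geq1$.

\begin{prop}\label{prop:structure}
\begin{enumerate}
\item The $C_{l,\chi}$ with $l\leq-2r(\chi)$ span the range of $\Pi$ in $\Lp^2(Z)$. The other ones span its kernel.
\item If $\omega^2\neq1$ and $n\neq0$, then $z^n1_{Z_\omega}$ is a linear combination of the $C_{l,\chi}$ with $r(\chi)=r(\omega)$ and $l=|n|-2r(\omega)$.
\item If $\omega^2=1$ and $n\geq1$, then $C_{n-2,\omega}=-(1-q^{-1})q^{-\frac n2}R_n1_{Z_\omega}$. These functions form an orthogonal basis of the functions of mean zero in $\Lp^2(Z_\omega)$.
\end{enumerate}
\end{prop}

\begin{proof}
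By (e), the function $C_{l,\chi}$ vanishes on the supercuspidal part when $l>-2r(\chi)$. We compute it on $Z_\omega$. Write $\gamma(s,\rho z^v,\psi)=\sum_d\kappa_d(\rho)(zu)^d$. By (d), only $d=r(\rho)$ occurs if $\rho\neq1$. If $\rho=1$, only $d\leq1$ occurs, with $\kappa_1=-q^{-\frac12}$ and $\kappa_d=(1-q^{-1})q^{\frac d2}$ for $d\leq0$. With $\rho=\omega\chi^{-1}$ and $\rho'=\omega^{-1}\chi^{-1}$, we have
\begin{equation}\label{eq:C}
C_{l,\chi}=\sum_{d+d'=-l}\kappa_d(\rho)\kappa_{d'}(\rho')z^{d-d'}\quad\text{on }Z_\omega.
\end{equation}

Suppose first that $\rho=\rho'=1$, that is, $\chi=\omega$ and $\omega^2=1$. Then \eqref{eq:C} equals $0$ for $l<-2$, equals $q^{-1}$ for $l=-2$, and equals $-(1-q^{-1})q^{-\frac n2}R_n$ for $l=n-2$ with $n\geq1$.

In the other cases, put $r=\max\{r(\rho),r(\rho')\}$. From $\rho\rho'=\chi^{-2}$ and $\rho/\rho'=\omega^2$, we get $r=\max\{r(\chi),r(\omega)\}$. Up to exchanging $(\omega,z)$ with $(\omega^{-1},z^{-1})$, we may assume that $\rho'\neq1$ and $r(\rho')=r$. Then \eqref{eq:C} has at most one nonzero term, with $d'=r$ and $d\leq r$. This term is a multiple of $z^{-n}$, where $n=r-d=l+2r\geq0$. If $n=0$, it is constant and $l\leq-2r(\chi)$. If $n\geq1$, then $\rho=1$ or $r(\rho)<r$. In either case $\omega^2\neq1$ and $r(\chi)=r(\omega)=r$, so that $l>-2r(\chi)$.

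We conclude that $C_{l,\chi}$ is constant on every $Z_\omega$ when $l\leq-2r(\chi)$. Let $l>-2r(\chi)$. If $\chi^2\neq1$, then $C_{l,\chi}$ is supported on sets $Z_\omega$ with $\omega^2\neq1$ and $r(\omega)=r(\chi)$. On each of them it is a multiple of $z^{\pm(l+2r(\omega))}$, which has mean zero. If $\chi^2=1$, then $C_{l,\chi}$ is supported on $Z_\chi$. It has mean zero because it is orthogonal to $C_{-2,\chi}$. The three assertions now follow from Proposition~\ref{prop:basis}.
\end{proof}

Twisting by the character $(-1)^{v(\det g)}$ is a measure-preserving involution of $Z$. The induced isometry $\iota$ satisfies $\iota C_{l,\chi}=(-1)^lC_{l,\chi}$. Hence the projections
\begin{equation}\label{eq:parity}
\Pi^\pm=\tfrac12(\Id\pm\iota)\Pi
\end{equation}
are completely contractive on $\Lp^p(Z)$. Their ranges are spanned by the $C_{l,\chi}$ with $l\leq-2r(\chi)$, where $l$ is even for $\Pi^+$ and odd for $\Pi^-$.

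\section{A martingale on the tempered dual}\label{sec:martingale}

For $i\geq1$, let $K_i$ be the image of $1+\pp^i\mathrm{M}_2(\cO)$ in $G$. It is a normal subgroup of $K$. The formula $\psi_i(n(x)k)=\psi(\varpi^{-i}x)$ defines a character of the compact open subgroup $J_i=n(\cO)K_i$. Let $e_i\in\VN(K)\subset\cM$ be the projection onto the vectors which transform by $\psi_i$ under $J_i$. These projections are pairwise orthogonal and have finite trace.

In the Kirillov model, a vector in the range of $\pi(e_i)$ is supported on $\varpi^{-i}+\cO=\varpi^{-i}(1+\pp^i)$ and is invariant under $a(1+\pp^i)$. It is therefore a multiple of the normalized indicator function $\phi_i$ of this set. Consequently, there is a set $Y_i\subset Z$ of finite measure such that
\begin{equation}\label{eq:ei}
\pi(e_i)=1_{Y_i}(\pi)\,\phi_i\phi_i^*.
\end{equation}
We identify $\Lp^2(G)$ with $\Lp^2(\cM)$. The equation $f=e_ife_j$ then means that
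\[
f(hgh')=\overline{\psi_i(h)\psi_j(h')}f(g),\qquad h\in J_i,\ h'\in J_j.
\]
Equivalently, $\pi(f)=\Phi(\pi)\phi_i\phi_j^*$ for some $\Phi\in\Lp^2(Y_i\cap Y_j)$. We call $\Phi$ the transform of $f$.

\begin{lemma}\label{lem:support}
Let $i,j\geq1$, let $f=e_ife_j$ and suppose that $f(g)\neq0$. Then $|g|\geq|i-j|$. If $|g|>|i-j|$, then $g$ has the form \eqref{eq:bruhat} with $x,x',t\in\cO$.
\end{lemma}

\begin{proof}
Represent $g$ by an integral matrix with a unit entry, and put $\ell=|g|=v(\det g)$. Observe that $f(g)=0$ as soon as there is $h\in J_i$ with $\psi_i(h)\neq1$ and $g^{-1}hg\in K_j$. Fix $b\in\pp^{i-1}$ with $\psi(\varpi^{-i}b)\neq1$.

We have $g^{-1}n(b)g\in1+\pp^{i-1-\ell}\mathrm{M}_2(\cO)$. Taking $h=n(b)$, we see that $i\leq j+\ell$. The same argument for $f^*$ and $g^{-1}$ gives $j\leq i+\ell$.

Now assume that $\ell>|i-j|$. We must show that $g_{21}$ is a unit. The reduction of $g$ modulo $\pp$ has rank one. If $g_{21}\in\pp$, then its second row or its first column vanishes. In the first case, we can write
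\[
g=k_1\diag(1,\varpi^\ell)k_2,\qquad k_1=\begin{bmatrix}1&0\\y&1\end{bmatrix},\quad y\in\pp,\quad k_2\in\mathrm{GL}_2(\cO).
\]
Put $h=k_1n(b)k_1^{-1}$. Then $h\equiv n(b)$ modulo $\pp^i$, so $h\in J_i$ and $\psi_i(h)\neq1$. Also $g^{-1}hg=k_2^{-1}n(\varpi^\ell b)k_2$ lies in $K_j$, since $\ell+i-1\geq j$. This contradicts $f(g)\neq0$. In the second case, the adjugate matrix of $g$ represents $g^{-1}$ and its second row vanishes modulo $\pp$. We apply the first case to $f^*$ and $g^{-1}$.
\end{proof}

For $k\geq1$, let $W_k$ be the orthogonal projection of $\Lp^2(Z)$ onto
\[
\cW_k=\overline{\operatorname{span}}\,\{C_{l,\chi}:l>-2k,\ r(\chi)\leq k\},
\]
and put $W_0=0$. These projections increase strongly to the identity and commute with $\bN$ and $\Pi^\pm$.

\begin{lemma}\label{lem:formula}
Let $f=e_ife_j$ have transform $\Phi$ and put $k=\min\{i,j\}$. Then the transform of $M_m^Gf$ is
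\begin{equation}\label{eq:formula}
m(\bN+i+j)W_k\Phi+m(|i-j|)(\Id-W_k)\Phi.
\end{equation}
\end{lemma}

\begin{proof}
Write $f=f'+f''$, where $f'$ is supported on $\{|g|>|i-j|\}$ and $f''$ on $\{|g|=|i-j|\}$. Both terms lie in the same corner as $f$. Let $\Phi'$ and $\Phi''$ be their transforms. When $\phi_i(y')\phi_j(y)\neq0$, the variables in \eqref{eq:h} satisfy
\begin{equation}\label{eq:valuation}
v(t)=v(\xi)+i+j.
\end{equation}
Note also that $|i-j|-i-j=-2k$.

By \eqref{eq:dictionary}, we have $h_{f'}=h'(\xi)\phi_i(y')\phi_j(y)$ for some function $h'$. By Lemma~\ref{lem:support} and \eqref{eq:length}, the function $f'$ is supported where $x,x'\in\cO$ and $v(t)=|g|>|i-j|$. The condition on $x,x'$ shows that, for fixed $t$, the integral in \eqref{eq:h} is invariant under translations of $y$ and $y'$ by $\cO$. Thus $h'$ is invariant under multiplication by $1+\pp^i$ and by $1+\pp^j$. The condition on $t$ shows that $h'$ is supported on $\{v(\xi)>-2k\}$. Hence $\Phi'\in\cW_k$. By \eqref{eq:valuation}, multiplying $f'$ by $m(|g|)=m(v(t))$ replaces $\Phi'$ by $m(\bN+i+j)\Phi'$.

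On the support of $f''$ we have $v(t)\leq|i-j|$, by \eqref{eq:length}. So $\Phi''$ involves only functions $C_{l,\chi}$ with $l\leq-2k$, and it is orthogonal to $\cW_k$. Therefore $\Phi'=W_k\Phi$, and \eqref{eq:formula} follows.
\end{proof}

The next statement is the key point of the paper.

\begin{prop}\label{prop:expectation}
For every $k\geq1$, we have $\cW_k\subset\Lp^2(Y_k)$, and $\Id-W_k$ is a conditional expectation on $Z$.
\end{prop}

\begin{proof}
Let $l>-2k$ and $r(\chi)\leq k$. By \eqref{eq:dictionary} and Fourier inversion, the function $f$ with $\pi(f)=C_{l,\chi}(\pi)\phi_k\phi_k^*$ is a constant multiple of
\[
n(x')a(t)wn(x)\mapsto1_\cO(x')1_\cO(x)1_{\{v(t)=l+2k\}}\,\chi(t)\,\overline{\psi(\varpi^{-k}(x+x'))}.
\]
On its support, the matrix \eqref{eq:bruhat} is integral. Multiply this matrix on either side by an element of $1+\pp^k\mathrm{M}_2(\cO)$, and rescale it so that its lower left entry is again $-1$. It remains integral, the numbers $x$ and $x'$ change by elements of $\pp^k$, and the determinant $t$ changes by a factor in $1+\pp^k$. So $f$ is $K_k$-bi-invariant. It follows that $f=e_kfe_k$, and that $C_{l,\chi}$ vanishes almost everywhere outside $Y_k$.

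By \eqref{eq:ei}, the transform is a trace-preserving isomorphism from $e_k\cM e_k$ onto $\Lp^\infty(Y_k)$. The map $f\mapsto f1_K$ is the trace-preserving conditional expectation from $\cM$ onto $\VN(K)$. Since $e_k\in\VN(K)$, it restricts to a conditional expectation on $e_k\cM e_k$. Lemma~\ref{lem:formula}, with $i=j=k$ and $m=1_{\{0\}}$, shows that this restriction is $\Id-W_k$ on $\Lp^2(Y_k)$. On $\Lp^2(Z\setminus Y_k)$, the map $\Id-W_k$ is the identity. This proves the second assertion.
\end{proof}

Thus the projections $D_k=W_k-W_{k-1}$, for $k\geq1$, are martingale differences as in Lemma~\ref{lem:martingale}. If $l\leq-2r(\chi)$, then $C_{l,\chi}$ belongs to $\cW_k$ exactly when $l>-2k$. Therefore
\begin{equation}\label{eq:eigenvalues}
\bN D_k\Pi^+=(2-2k)D_k\Pi^+,\qquad\bN D_k\Pi^-=(1-2k)D_k\Pi^-.
\end{equation}

\section{The characterization of radial multipliers}\label{sec:proof}

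We first reduce to a corner of $\cM$. Put $e_0=\lambda(1_K)$, $e_0'=\lambda((\eta\circ\det)1_K)$, $e_+=\sum_{i\geq1}e_i$ and $P=e_0+e_0'+e_+$.

\begin{lemma}\label{lem:corner}
The multiplier $M_m^G$ has the same completely bounded norm on $\Lp^p(\cM)$ and on $\Lp^p(P\cM P)$.
\end{lemma}

\begin{proof}
We claim that $P$ is nonzero in every irreducible representation of $K$. This is clear for $1$ and $\eta\circ\det$. Consider another one, and let $i\geq1$ be minimal such that it is trivial on $K_i$. It is nontrivial on $n(\pp^{i-1})$. For $i\geq2$, this holds because the conjugates of $n(\pp^{i-1})$ generate $K_{i-1}/K_i\simeq\mathfrak{sl}_2(\mathbb{F}_q)$. For $i=1$, it holds because the conjugates of $n(\cO)$ generate the kernel of $\eta\circ\det$ in $K/K_1$. So the representation contains a vector on which $n(x)$ acts by $\psi(yx)$ for $x\in\cO$, where $v(y)=-i$. Applying an element of $a(\cO^\times)$, we may assume that $y=\varpi^{-i}$. This proves the claim.

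Since $\VN(K)$ is a product of matrix algebras, there are partial isometries $V_\alpha\in\VN(K)$ with $\sum_\alpha V_\alpha^*V_\alpha=1$ and $V_\alpha V_\alpha^*\leq P$. The map $x\mapsto[V_\alpha xV_\beta^*]_{\alpha,\beta}$ is a trace-preserving normal embedding of $\cM$ into $\mathrm{B}(\ell^2)\overline\otimes P\cM P$. It intertwines $M_m^G$ and $\Id\otimes M_m^G$, because $M_m^G$ is a $\VN(K)$-bimodule map.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:GPPW}, we have to show that $\norm{M_m^G}_\cb\approx\sS+\sU$. By duality, we may assume that $p\geq2$. The transform identifies $\Lp^p(e_+\cM e_+)$ with the subspace of $\Lp^p(Z,S^p_\N)$ in which the entry $(i,j)$ is supported on $Y_i\cap Y_j$. Define an operator $\cA$ on the whole space $\Lp^2(Z,S^2_\N)$ by applying \eqref{eq:formula} to the entry $(i,j)$. By Lemma~\ref{lem:formula}, it extends the restriction of $M_m^G$ to this corner.

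\smallskip\noindent\emph{Step 1: the range of $\Pi$.}
By \eqref{eq:eigenvalues}, we have $\cA\Pi^\pm=\sum_k(D_k\otimes M_{\Sigma_k^\pm})\Pi^\pm$, where
\[
\Sigma_k^\pm(i,j)=1_{\{i\geq k\}}1_{\{j\geq k\}}\,\widetilde m(i+j-2k+\varepsilon_\pm)+\big(1-1_{\{i\geq k\}}1_{\{j\geq k\}}\big)\,\widetilde m(i-j),
\]
with $\varepsilon_+=2$ and $\varepsilon_-=1$. Whether $k$ is attached to the row index or to the column index, each factor here is $1_{\N_0}$ or $\widetilde m$, evaluated at the sum of a function of the row and a function of the column. By Lemma~\ref{lem:shift}, the hypothesis of Lemma~\ref{lem:martingale} holds with $C\lesssim\sS$. Proposition~\ref{prop:expectation} and \eqref{eq:parity} then give
\begin{equation}\label{eq:step1}
\norm{\cA\Pi}_\cb\lesssim\sS.
\end{equation}

\smallskip\noindent\emph{Step 2: the sets $Z_\omega$ with $\omega^2\neq1$.}
Put $r=r(\omega)$. By Proposition~\ref{prop:structure}, for $n\neq0$ the function $z^n1_{Z_\omega}$ lies in the range of $D_r$, and it is an eigenvector of $\bN$ with eigenvalue $|n|-2r$. Hence $\cA$ multiplies $z^n1_{Z_\omega}\otimes e_{ij}$ by
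\begin{equation}\label{eq:toeplitz}
\begin{cases}m(|n|+i+j-2r)&\text{if }i,j\geq r,\\ m(|i-j|)&\text{otherwise.}\end{cases}
\end{equation}
We separate $n>0$ from $n<0$ by the Riesz projection, and use Lemma~\ref{lem:shift} together with the reflection $z\mapsto\overline z$. This shows that $\cA(\Id-\Pi)$ has completely bounded norm $\lesssim\sS$ on $\Lp^p(Z_\omega,S^p_\N)$, uniformly in $\omega$.

\smallskip\noindent\emph{Step 3: the sets $Z_1$ and $Z_\eta$.}
Let $\omega^2=1$. By Propositions~\ref{prop:basis} and \ref{prop:structure}, the functions $R_n1_{Z_\omega}$, for $n\geq1$, all have the same $\Lp^2$-norm and lie in $\cW_1$. Moreover, $\cA$ multiplies $R_n1_{Z_\omega}\otimes e_{ij}$ by $m(n+i+j-2)$. We shift both matrix indices by one. On $Z_\omega$ we then have, for a constant $c>0$,
\[
\cA(\Id-\Pi)\Phi=c\sum_{n\geq1}R_n\,H_n\bigg(\int_{Z_\omega}R_n\Phi\dd\mu\bigg).
\]
On the arc, $|R_n|\lesssim n$. At the atoms, where $z^2=q$, the formula
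\[
R_n=\frac{z^{n+1}(1-qz^{-2})-z^{-n-1}(1-qz^2)}{z-z^{-1}}
\]
gives $|R_n|\lesssim q^{-\frac n2}$. So the blocks of this operator which involve an atom are absolutely convergent series, of completely bounded norm $\lesssim\sS$. Its compression to the arc is
\begin{equation}\label{eq:arc}
\Phi\mapsto c\,\cU_m^q(\Delta\Phi).
\end{equation}
The function $\Delta$ is bounded above and below. By Lemma~\ref{lem:chebyshev}, the norm of \eqref{eq:arc} is $\lesssim\sS+\sU$. Together, Steps 1 to 3 give $\norm{\cA}_\cb\lesssim\sS+\sU$.

\smallskip\noindent\emph{Step 4: the other blocks of $P\cM P$.}
Let $\phi^0_\theta$ be the $K$-fixed vector of (f), normalized in $\mathcal K$. Its coefficients are $\kappa(\theta)q^{-\frac n2}U_n(\theta)$, where $\kappa$ is continuous and positive on $[0,\pi]$. Let $j\geq1$. Since $C_{-1,1}\in\cW_j$, Proposition~\ref{prop:expectation} shows that $Y_j$ contains almost all of $Z_1$. For $n\geq0$, the element $e_0\lambda(a(\varpi^{-n-j}))e_j$ is supported on $\{|g|=n+j\}$. The vector $\pi(a(\varpi^{-n-j}))\phi_j$ is a positive function supported on $\{v=n\}$. So the Fourier transform of this element is a nonzero constant times $\kappa U_n\,\phi^0_\theta\phi_j^*$. These elements span a dense subspace of $\Lp^p(e_0\cM e_+)$. On this block, $M_m^G$ is therefore conjugate, by multiplication by $\kappa$, to a part of the row $i=0$ of $\cU_m$. Its completely bounded norm is $\lesssim\sU$. Taking adjoints gives the same bound on $e_+\cM e_0$.

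On $e_0\cM e_0$, the multiplier is $Q_n\mapsto m(n)Q_n$, and $\norm{Q_n}_2^2=\frac{q+1}q$ for $n\geq1$. Apart from the term $n=0$, it is a constant times the entry $(0,0)$ of $\Phi\mapsto\cU_m^{1/q}(\Delta\Phi)$. Lemma~\ref{lem:chebyshev} again gives the bound $\sS+\sU$, up to a constant.

The trace-preserving automorphism $\lambda_g\mapsto\eta(\det g)\lambda_g$ commutes with $M_m^G$, fixes $e_+$, and exchanges $e_0$ and $e_0'$. Finally, $e_0\cM e_0'=0$, since $a(\cO^\times)$ commutes with the representatives $a(\varpi^n)$ of the double cosets of $K$. All the blocks are now estimated, and Lemma~\ref{lem:corner} yields $\norm{M_m^G}_\cb\lesssim\sS+\sU$.

\smallskip\noindent\emph{Step 5: the lower bound.}
Assume that $\norm{M_m^G}_\cb$ is finite. Choose $\omega$ with $r(\omega)=2$, so that $\omega^2\neq1$. Since $z1_{Z_\omega}\in\cW_2$, the set $Y_2$ contains almost all of $Z_\omega$. By \eqref{eq:toeplitz}, the multiplier $M_m^G$ acts in the entry $(2,2)$ by $z^n1_{Z_\omega}\mapsto m(|n|)z^n1_{Z_\omega}$ for $n\neq0$. Since $|m(0)|\leq\norm{M_m^G}_\cb$, we obtain $\sS\lesssim\norm{M_m^G}_\cb$.

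Every $Y_i$ contains almost all of $Z_1$. So $\cA$ agrees with $M_m^G$ on functions supported on the arc of $Z_1$. By \eqref{eq:step1}, the operator \eqref{eq:arc} has completely bounded norm $\lesssim\norm{M_m^G}_\cb+\sS$. Lemma~\ref{lem:chebyshev} gives $\sU\lesssim\norm{M_m^G}_\cb$.
\end{proof}

\section{Ball multipliers and the Fourier--Schur ratio}\label{sec:ball}

The passage to larger groups uses a version of the usual induction of multipliers, compare \cite{CoH89}. A closed subgroup $H$ of $\Aut(X)$ containing $G$ is transitive on the pairs of vertices at any given distance, and hence is unimodular. We give mass one to the stabilizer $L$ of $o$ in $H$.

\begin{lemma}\label{lem:induction}
For $1<p<\infty$, we have $\norm{M_m^H}_\cb\leq\norm{M_m^G}_\cb$.
\end{lemma}

\begin{proof}
For $f\in\mathrm{C}_c^\infty(H)$, let $\Theta(f)\in\mathrm{B}(\Lp^2(L))\overline\otimes\cM$ be the operator with kernel
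\[
\Theta(f)(k,k')=\int_Gf(kgk'^{-1})\lambda_g\dd g,\qquad k,k'\in L.
\]
This is a finite matrix over $\lambda(\mathrm{C}_c^\infty(G))$. Since $G$ is transitive on the vertices, the map $(g,k')\mapsto gk'^{-1}$ sends the product measure of $G\times L$ to Haar measure on $H$. It follows that $\Theta$ is a $*$-homomorphism, and the trace of $\Theta(f)$ is $f(e)$. Thus $\Theta$ preserves all moments, and so it preserves $\Lp^p$-norms at every matrix level. As $|kgk'^{-1}|=|g|$, we have $\Theta M_m^H=(\Id\otimes M_m^G)\Theta$.
\end{proof}

We shall use the following identity, where $z=\e^{\ii\theta}$:
\begin{equation}\label{eq:sine}
\Big\Vert\sum_{n\geq0}U_n\otimes a_n\Big\Vert_{\Lp^p(\sigma,S^p)}
=c_p\Big\Vert\sum_{n\geq0}(z^{n+1}-z^{-n-1})\otimes a_n\Big\Vert_{\Lp^p(\T,\varrho_p;S^p)}.
\end{equation}
Its relation with the range $\frac32<p<3$ goes back to Pollard \cite{Pol48}.

\begin{proof}[Proof of Theorem~\ref{thm:window}]
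The weight $\varrho_p$ belongs to $A_p$, because $-1<2-p<p-1$. Let $\mathsf W$ be the completely bounded norm of $M_{\widetilde m}$ on $\Lp^p(\T,\varrho_p)$, and let $\mathrm{H}^p(\varrho_p)$ be the range of $P_+$. Since $\varrho_p$ is even, $\mathsf W$ is comparable to the completely bounded norm of $z^n\mapsto m(n)z^n$ on $\mathrm{H}^p(\varrho_p)$.

By \eqref{eq:sine}, the map $U_n\mapsto z^n$ is a complete isomorphism from $\Lp^p(\sigma)$ onto $\mathrm{H}^p(\varrho_p)$. Lemma~\ref{lem:shift} then gives $\sU\lesssim\mathsf W$. The multiplier $M_{\widetilde m}$ commutes with rotations, so its weighted estimate also holds for every rotation of $\varrho_p$. Averaging the $p$-th powers of these estimates gives $\sS\leq\mathsf W$.

By (c) and (f), the space $\Lp^p_{\mathrm{rad}}$ is $\Lp^p(\Delta\dd\sigma)$, and the multiplier acts on it by $Q_n\mapsto m(n)Q_n$. We have $\sum a_nQ_n=\sum(a_n-q^{-1}a_{n+2})U_n$. The backward shift $B$ on $\mathrm{H}^p(\varrho_p)$ has uniformly completely bounded powers, since $B^kf=P_+(\overline z^kf)$. Hence $\Id-q^{-1}B^2$ has a completely bounded inverse, and $Q_n\mapsto z^n$ is also a complete isomorphism onto $\mathrm{H}^p(\varrho_p)$. Combining this with Lemma~\ref{lem:induction} and Theorem~\ref{thm:main}, we obtain
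\[
\mathsf W\approx\norm{M_m^H}_{\cb,\Lp^p_{\mathrm{rad}}\to\Lp^p_{\mathrm{rad}}}\leq\norm{M_m^H}_\cb\leq\norm{M_m^G}_\cb\lesssim\sS+\sU\lesssim\mathsf W.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ball}]
Let $\frac32<p<3$. The multiplier with symbol $1_{\{-N,\ldots,N\}}$ is a difference of two modulated Riesz projections. So it is completely bounded on $\Lp^p(\T,\varrho_p)$, uniformly in $N$. By Theorem~\ref{thm:window}, the third assertion implies the second. The second implies the first, since $\lambda(\mathrm{C}_c^\infty(H))$ is dense.

The remaining implication is the known obstruction on radial functions, see \cite{Kuh84,BoF06} and the introduction of \cite{GLPPWZ26}. If the first assertion holds, then the maps $S_N-S_{N-1}$ are uniformly bounded. On $\Lp^p_{\mathrm{rad}}$, their norms are $\frac q{q+1}\norm{Q_N}_p\norm{Q_N}_{p'}$. From
\[
Q_N(\theta)\sin\theta=\operatorname{Im}\big(\e^{\ii(N+1)\theta}(1-q^{-1}\e^{-2\ii\theta})\big),
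\]
we get $\norm{Q_N}_1\gtrsim1$ and $\norm{Q_N}_3^3\gtrsim\log N$. This forces $\max\{p,p'\}<3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ratio}]
By duality, we may assume that $p\geq2$. Let $m$ be supported in $\{0,\ldots,N\}$. For the upper bound, it suffices by Theorem~\ref{thm:main} and \eqref{eq:GPPW} to show that $\sU\lesssim N^{1-\frac2p}\sS$.

Let $f$ be a matrix-valued combination of the $U_n$. Consider the odd trigonometric polynomials $\Phi=f\sin\theta$ and $\Psi=(\cU_mf)\sin\theta$, and write $\norm{\cdot}_p$ for the unweighted norm of $\Lp^p(\T,S^p)$. The Riesz projection and Lemma~\ref{lem:shift} give $\norm{\Psi}_p\lesssim\sS\norm{\Phi}_p$. Since $\varrho_p\geq1$, identity \eqref{eq:sine} gives $\norm{\Phi}_p\lesssim\norm{f}_{\Lp^p(\sigma,S^p)}$.

The polynomial $\Psi$ has degree at most $N+1$ and vanishes at $0$ and $\pi$. The inequalities of Bernstein and Nikolskii hold for vector-valued polynomials, and they yield
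\[
\norm{\Psi(\theta)}_{S^p}\lesssim N^{1+\frac1p}|\sin\theta|\,\norm{\Psi}_p.
\]
We use this estimate where $|\sin\theta|\leq N^{-1}$, and the bound $\varrho_p\leq N^{p-2}$ elsewhere. We obtain
\[
\int_\T\norm{\Psi}_{S^p}^p\varrho_p\lesssim N^{p-2}\norm{\Psi}_p^p.
\]
The same computation holds at every matrix level, so \eqref{eq:sine} gives the upper bound.

For the lower bound, Theorem~\ref{thm:main} shows that the ratio is always $\gtrsim1$. We may therefore assume that $N$ is large and $p\neq2$. Take $m(n)=\ii^n1_{\{n\leq N\}}$, for which $\sS\lesssim1$. The space $\Lp^p_{\mathrm{rad}}$, with its basis $(Q_n)$, is the same as for the free group of rank $\frac{q+1}2$. The radial test functions of \cite[Lemma 6.2 and Proposition 6.3]{Arh26} show that the multiplier has norm $\gtrsim N^{\alpha_p}$ on this space.
\end{proof}

\end{document}
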